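\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\efx}{\textsf{EFX}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}

\title{A Short Proof that $\efx$ Allocations Exist on\\ Triangle-Free Multi-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations of indivisible goods that are envy-free up to any good ($\efx$), when the agents are the vertices of a multi-graph, the goods are its edges, and a good matters only to its endpoints. Afshinmehr, Ashuri, Mahmoudkhan, and Mehlhorn proved that every triangle-free instance with monotone valuations has an $\efx$ allocation. They also showed how to find one in pseudo-polynomial time, and in polynomial time for cancelable valuations.

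We give a short, self-contained proof of their full theorem. After every agent has picked one bundle, we write down a complete allocation directly. It is $\efx$ as soon as one inequality holds for each agent. An agent whose inequality fails repairs it by a single exchange, and it never fails for her again. This replaces the three update rules, the lexicographic potential, and the completion phase of the original proof, and lowers the bound on the number of updates from $n^3$ to $n$.
\end{abstract}

\section{Introduction}

\emph{Fair division} asks how to share resources among agents with different preferences. When the goods are indivisible, envy cannot always be avoided, and one asks instead how small it can be made. Envy-freeness up to one good requires that any envy disappear when a suitable good is removed from the envied bundle, and it can always be achieved \cite{LMMS04,B11}. \emph{Envy-freeness up to any good} ($\efx$) \cite{CKMPSW19} requires this whichever good is removed. $\efx$ allocations exist for identical monotone valuations \cite{PR20} and for three additive agents \cite{CGM24}, but they can fail to exist for general monotone valuations \cite{A26}.

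Christodoulou, Fiat, Koutsoupias, and Sgouritsa \cite{CFKS23} proved existence when the goods are the edges of a simple graph on the agents and each agent cares only about her own edges. They asked what happens when parallel edges are allowed. The first answers covered bipartite multi-graphs and multi-graphs without short cycles \cite{ADKMR26,BP25,SS25}. Afshinmehr, Ashuri, Mahmoudkhan, and Mehlhorn \cite{AAMM25} then settled all \emph{triangle-free} multi-graphs with monotone valuations. Their theorem is the subject of this paper.

\subsection{Our Contributions and Techniques}

We give a simpler proof of the theorem of \cite{AAMM25}, including both running-time bounds (Theorem~\ref{thm:main}). The proof relies on no outside result.

The original proof moves through partial $\efx$ allocations in three phases. It builds a picking sequence under seven invariants. It then applies three update rules, shows that each preserves four properties, and bounds the number of updates by $n^3$ with a three-component potential. Finally it distributes the leftover goods. Our proof has two phases. The first has one invariant. The second has one update rule, which each agent uses at most once. No good is unallocated during the second phase, and $\efx$ is checked only once, at the end.

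\subsubsection*{Technical Overview}

\paragraph{Phase One.}
The goods between two adjacent agents are cut into two \emph{unit bundles}, and each agent $i$ picks one unit bundle $A_i$, in such a way that no agent both envies and is envied. The procedure is a reorganization of Algorithm~1 of \cite{AAMM25}; only the analysis is ours. It rests on the observation that every agent either picks before losing any of her options, and so envies nobody, or picks a bundle shared with an agent who has already picked, and so is envied by nobody.

\paragraph{Phase Two.}
Wherever two adjacent agents do not envy each other, we put one of their unit bundles in the \emph{share} of each. A non-envied agent receives her share. An envied agent $k$ chooses between $A_k$ and the union of her share with the unit bundle complementary to $A_k$, and her envier receives what she rejects. This defines a complete allocation. Since there are no triangles, the only remaining danger is that an agent $i$ envies goods that her neighbors have rejected and passed on. If she does, she moves all of these goods into her share, in exchange for the complementary unit bundles. From then on she keeps her share, and whatever her neighbors pass on is part of what she gave up. So she never needs a second exchange.

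The final allocation has the same form as in \cite{AAMM25}. In particular, the idea of handing an envied agent's leftover goods to her envier, and the way triangle-freeness makes this safe, are due to that paper. Offering an envied agent her other incident goods goes back to \cite{CFKS23}, and related steps appear in \cite{ADKMR26,BP25,AAMM25}. Our simplification is to make this choice part of the definition of the allocation. Of the properties that \cite{AAMM25} obtains by local search, property~(5) and one half of property~(7) are then built in. Property~(6) and the other half of property~(7) are replaced by a single inequality, the same for envied and non-envied agents.

\subsection{Further Related Works}

Afshinmehr et al.\ \cite{AAMMS26} recently proved that $\efx$ allocations exist on all multi-graphs when the valuations are cancelable; a parallel proof is reported in \cite{LSS26}. That result does not cover general monotone valuations. Lianeas, Sgouritsa, and Sotiriou \cite{LSS26} treat monotone valuations on hypergraphs of girth at least four. Their extension to parallel edges needs a vertex at which the multiplicity of every edge is at most its size minus two, and in a multi-graph only an isolated vertex qualifies. Thus neither result contains Theorem~\ref{thm:main}. For approximate $\efx$ on multi-graphs and hypergraphs, see \cite{AFS24,KLSS26}.

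\section{Preliminaries}

There is a set $N=[n]$ of agents and a set $M$ of $m$ goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$, which is \emph{monotone}: $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. We abbreviate $\{g\}$ to $g$. A valuation $v$ is \emph{cancelable} if $v(S)\le v(T)$ implies $v(S\cup g)\le v(T\cup g)$ for every $g\notin S\cup T$. Algorithms access the valuations by value queries. Pseudo-polynomial time means time polynomial in $n$, $m$, and $\max_i v_i(M)$ for integer-valued valuations.

\paragraph{Multi-graph Instances.}
Every good is an edge joining two distinct agents, and parallel edges are allowed. Let $E(i)$ be the set of edges at $i$, and $E(i,j)$ the set of edges joining $i$ and $j$. We assume that
\[
v_i(S)=v_i(S\cap E(i))\qquad\text{for all } i\in N \text{ and } S\subseteq M .
\]
If $E(i,j)\ne\emptyset$, we say that $i$ and $j$ are \emph{adjacent} and call $ij=ji$ a \emph{pair}. The instance is \emph{triangle-free} if no three agents are pairwise adjacent.

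\paragraph{Allocations, Envy, and $\efx$ Cuts.}
An \emph{allocation} $\X=\langle X_1,\dots,X_n\rangle$ consists of disjoint subsets of $M$. It is \emph{complete} if they cover $M$. Agent $i$ \emph{envies} $k$ if $v_i(X_k)>v_i(X_i)$. The allocation is $\efx$ if $v_i(X_k\setminus g)\le v_i(X_i)$ for all agents $i,k$ and all $g\in X_k$.

An \emph{$\efx$ cut} of a set $S$ for a valuation $v$ is a partition $(C,D)$ of $S$, with empty parts allowed, such that $v(C\setminus g)\le v(D)$ for all $g\in C$ and $v(D\setminus g)\le v(C)$ for all $g\in D$. Such a cut always exists \cite{PR20}; we recall the proof in Lemma~\ref{lem:cut}.

\section{EFX Allocations on Triangle-Free Multi-Graphs}

\begin{theorem}[\cite{AAMM25}]\label{thm:main}
Every triangle-free multi-graph instance with monotone valuations has a complete $\efx$ allocation. One can be computed in pseudo-polynomial time, and in polynomial time if the valuations are cancelable.
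\end{theorem}

An agent without edges envies nobody, and nobody envies her if she receives nothing. We therefore assume that every agent belongs to some pair.

\subsection{Phase One}

\begin{definition}[Unit Bundles \cite{ADKMR26,AAMM25}]
An agent of a pair $ij$ \emph{cuts} the pair by fixing an $\efx$ cut of $E(i,j)$ for her own valuation. The two parts are the \emph{unit bundles} of the pair, and they are \emph{incident} to $i$ and $j$. An empty part also counts as a unit bundle of its pair, distinct from all other unit bundles.
\end{definition}

\paragraph{Key Properties:}
Every pair will be cut once, and every agent $i$ will pick one incident unit bundle $A_i$, with no unit bundle picked twice. We want the following to hold.
\begin{enumerate}[label=(\arabic*)]
\item\label{p1} If $C$ is a unit bundle of a pair $ik$ and $v_i(C)>v_i(A_i)$, then $C=A_k$ and the pair was cut by $i$.
\item\label{p2} In the allocation $\A=\langle A_1,\dots,A_n\rangle$, no agent both envies and is envied.
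\end{enumerate}

A unit bundle is \emph{free} until it is picked, and an agent is \emph{waiting} until she picks. A waiting agent is \emph{exposed} if some unit bundle incident to her has been picked. Algorithm~\ref{alg:pick} works in rounds, with the invariant that \emph{at most one agent is exposed at the start of a round}. Ties are broken arbitrarily.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Picking}\label{alg:pick}
\While{some agent is waiting}{
\textbf{(a)} If there is an exposed agent $h$, she cuts all her uncut pairs. Let $Q$ be her favorite free incident unit bundle, and let $hj$ be its pair. If no agent is exposed, let $j$ be any waiting agent.\;
\textbf{(b)} If $j$ is waiting, each of her uncut pairs is cut by its other agent, and $j$ picks her favorite incident unit bundle.\;
\textbf{(c)} If there was an exposed agent $h$ in step (a) and $Q$ is still free, $h$ picks $Q$.\;
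}
\end{algorithm}

\begin{lemma}\label{lem:pick}
Algorithm~\ref{alg:pick} ends after at most $n$ rounds and establishes properties \ref{p1} and \ref{p2}.
\end{lemma}

\begin{proof}
Consider a round that starts with at most one exposed agent. The bundle $Q$ exists, since at most one unit bundle of each pair containing $h$ has been picked. An agent who picks in step (b) is not $h$, so she is not exposed and all her unit bundles are free. If nobody picks in (b), then $h$ exists and picks in (c). Thus some agent picks in every round.

A pick in (b) exposes at most one new agent. A pick in (c) exposes nobody, because $j$ has picked by then. If $h$ exists and is still waiting after the round, then $j$ picked $Q$, which exposes nobody new. Hence the invariant is preserved.

When an agent picks, all her pairs have been cut, and she takes a best free incident unit bundle. So if $C$ is a unit bundle of a pair $ik$ with $v_i(C)>v_i(A_i)$, then $k$ picked $C$ while $i$ was waiting. It follows that $i$ was exposed and \emph{picked in step (c)}, whereas $k$, who took a bundle shared with a waiting agent, \emph{picked in step (b)}. Agent $k$ did not cut $ik$ in step (a), since an exposed agent can only pick in (c). She did not cut it in step (b), since $i$ would then have picked in (b). So $i$ cut the pair, which proves \ref{p1}.

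If $i$ envies $k$ in $\A$, then $A_k$ meets $E(i)$, so it is a unit bundle of the pair $ik$. By the previous paragraph, $i$ picked in (c) and $k$ picked in (b). No agent picks twice, which proves \ref{p2}.
\end{proof}

\subsection{Phase Two}

The unit bundles and $\A$ are now fixed. Let $L$ be the set of agents who are envied in $\A$. An agent $k\in L$ has exactly one envier $p(k)$, namely the other agent to whom $A_k$ is incident. By property~\ref{p2}, $p(k)\notin L$. We call the pair formed by $k$ and $p(k)$ an \emph{envy pair}. One of its unit bundles is $A_k$; let $B_k$ be the other. All remaining pairs are \emph{ordinary}.

\begin{definition}[Splits and Shares]
A \emph{split} labels the two unit bundles of every ordinary pair $ij$ as $S_{ij}$ and $S_{ji}$. The \emph{share} $S_i$ of agent $i$ is the union of the bundles $S_{ij}$ over her ordinary pairs $ij$.
\end{definition}

\begin{definition}[The Allocation of a Split]\label{def:alloc}
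Every agent $k\in L$ chooses the better of
\[
A_k \qquad\text{and}\qquad B_k\cup S_k
\]
as her bundle $X_k$, taking the second in case of a tie. Let $R_k$ be the one she rejects. Every agent $i\notin L$ receives
\[
X_i=S_i\cup\bigcup_{k\in L:\ p(k)=i}R_k .
\]
\end{definition}

The sets $S_i$ for $i\in N$ and $A_k,B_k$ for $k\in L$ partition $M$. Since $p(k)\notin L$ for every $k \in L$, the allocation $\X$ is complete. Moreover, $v_i(X_i)\ge v_i(S_i)$ for every agent $i$. Define
\[
F=\{k\in L: v_k(A_k)>v_k(B_k\cup S_k)\}
\qquad\text{and}\qquad
T_i=\bigcup_{j\in F:\ ij\text{ ordinary}}S_{ji}.
\]
Thus $F$ is the set of agents who pass their shares on, and $T_i$ is the part of $E(i)$ that lies in the shares passed on by agents other than $i$.

\paragraph{Key Properties:}
We look for a split in which every agent $i$ satisfies
\begin{enumerate}[label=(\arabic*),start=3]
\item\label{p3} $v_i(X_i)\ge v_i(A_i)$, and
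\item\label{p4} $v_i(X_i)\ge v_i(T_i)$.
\end{enumerate}
Algorithm~\ref{alg:flip} keeps \ref{p3} true throughout and repairs \ref{p4}. Its initial split exists because no unit bundle was picked twice.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Flipping}\label{alg:flip}
Take any split in which $S_{ij}=A_i$ whenever $A_i$ is a unit bundle of an ordinary pair $ij$.\;
\While{some agent $i$ has $v_i(T_i)>v_i(X_i)$}{
Agent $i$ \emph{flips}: exchange the labels $S_{ij}$ and $S_{ji}$ on every ordinary pair $ij$ with $j\in F$.\;
Recompute the shares, $\X$, $F$, and $T_1,\dots,T_n$ from the new split.\;
}
\Return $\X$\;
\end{algorithm}

\begin{lemma}\label{lem:flip}
In Algorithm~\ref{alg:flip}, every agent flips at most once. The final split satisfies properties \ref{p3} and \ref{p4}.
\end{lemma}

\begin{proof}
Consider a flip by agent $i$. Write $S_i,X_i,T_i$ for her sets just before it and $S_i'$ for her share just after it. Since $T_i\subseteq S_i'$,
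\begin{equation}\label{eq:flip}
v_i(S_i')\ \ge\ v_i(T_i)\ >\ v_i(X_i)\ \ge\ v_i(S_i). \tag{$*$}
\end{equation}
If $i\in L$, then $v_i(X_i)\ge v_i(A_i)$, so $v_i(S'_i)>v_i(A_i)$. Hence, whether or not $i\in L$, she is outside $F$ after the flip. Every other agent of a relabeled pair was already in $F$, and an agent's membership in $F$ depends only on her own share. Therefore:
\begin{quote}
\emph{$F$ never gains a member, and the pairs of an agent outside $F$ are relabeled only when she herself flips.}
\end{quote}
At any later time, as long as $i$ has not flipped again, her share is thus still $S_i'$. As $F$ has not grown, her current set $T_i''$ consists of unit bundles that she gave up in the flip, so $T_i''\subseteq S_i$. By \eqref{eq:flip}, her current bundle $X_i''$ satisfies
\[
v_i(X_i'')\ge v_i(S_i')>v_i(S_i)\ge v_i(T_i'').
\]
So $i$ never flips again. The algorithm therefore stops, and then \ref{p4} holds.

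Property \ref{p3} holds for $i\in L$ because she may choose $A_i$. Let $i\notin L$. If $A_i$ belongs to an ordinary pair, then initially $A_i\subseteq S_i$. Her share changes only when she flips, which raises its value by \eqref{eq:flip}, so $v_i(X_i)\ge v_i(S_i)\ge v_i(A_i)$ throughout. If $A_i$ belongs to an envy pair, then $A_i=B_k$ for some $k$ with $p(k)=i$. In that case $X_i\supseteq R_k$ contains either $A_i$ itself or $A_k$, which $i$ prefers to $A_i$.
\end{proof}

\begin{lemma}\label{lem:efx}
In a triangle-free instance, the allocation $\X$ of a split satisfying \ref{p3} and \ref{p4} is $\efx$.
\end{lemma}

\begin{proof}
Fix distinct agents $i$ and $k$, and let $Z=X_k\cap E(i)$, so that $v_i(X_k)=v_i(Z)$.

Suppose first that $i$ and $k$ are not adjacent. Every good of $X_k$ outside $E(k)$ lies in the share of some $j\in F$ with $p(j)=k$, and $j\neq i$ because $j$ is adjacent to $k$. Hence $Z\subseteq T_i$, and $i$ does not envy $k$ by \ref{p4}.

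Now let $i$ and $k$ be adjacent. An agent $j\in L\setminus\{i\}$ with $p(j)=k$ is not adjacent to $i$, since otherwise $i,j,k$ would form a triangle. So her rejected bundle $R_j\subseteq E(j)$ contributes nothing to $Z$. There are three cases.
\begin{itemize}
\item \textbf{Case 1: $ik$ is ordinary.} Then $Z\subseteq S_{ki}$. As $i$ does not envy $k$ in $\A$, properties \ref{p1} and \ref{p3} give $v_i(S_{ki})\le v_i(A_i)\le v_i(X_i)$.

\item \textbf{Case 2: $i\in L$ and $k=p(i)$.} Then $Z=R_i$, which $i$ rejected in favor of $X_i$.

\item \textbf{Case 3: $k\in L$ and $i=p(k)$.} If $k\notin F$, then $Z=B_k$, and properties \ref{p1} and \ref{p3} give $v_i(B_k)\le v_i(A_i)\le v_i(X_i)$. If $k\in F$, then $X_k=A_k$ and $B_k\subseteq X_i$. Since $v_i(A_k)>v_i(A_i)$, property \ref{p1} says that $(A_k,B_k)$ is an $\efx$ cut for $v_i$. Hence $v_i(X_k\setminus g)\le v_i(B_k)\le v_i(X_i)$ for all $g\in X_k$. \qedhere
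\end{itemize}
\end{proof}

Lemmas \ref{lem:pick}, \ref{lem:flip}, and \ref{lem:efx} prove the existence statement of Theorem~\ref{thm:main}.

\subsection{Running Time}

The two algorithms compute one $\efx$ cut for each pair. Apart from this, they perform at most $n$ rounds and at most $n$ flips, each taking polynomial time and $O(n)$ value queries. The following known facts therefore complete the proof of Theorem~\ref{thm:main}. The first argument is the local search of \cite{PR20}. The second is the standard greedy rule for identical additive valuations \cite{PR20,BKV18}; a polynomial bound for cancelable valuations was given in \cite{AGS25}.

\begin{lemma}\label{lem:cut}
For every monotone valuation $v$, every set $S$ of goods has an $\efx$ cut. One can be found in pseudo-polynomial time, and in polynomial time if $v$ is cancelable.
\end{lemma}

\begin{proof}
Start from any partition of $S$ into two parts. While it is not an $\efx$ cut, name the parts so that $v(C\setminus g)>v(D)$ for some $g\in C$, and move $g$ to $D$. Before the move, $D$ is the strictly poorer part. If $v(D\cup g)>v(D)$, the smaller of the two values increases. Otherwise $D\cup g$ is again the strictly poorer part, with the same value and one more good; this can happen at most $|S|$ times in a row. So the process ends, and for integer values it makes at most $(|S|+1)(v(S)+1)$ moves.

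If $v$ is cancelable, start with two empty parts. Take the goods in non-increasing order of $v(g)$ and add each to a part of smaller value, breaking ties arbitrarily. Suppose that $g$ is added to $D$, where $(C,D)$ is an $\efx$ cut of the earlier goods and $v(D)\le v(C)$. For $g'\in D$ we have $v(g)\le v(g')$. Adding the goods of $D\setminus g'$ to both sides, one at a time, gives
\[
v\bigl((D\cup g)\setminus g'\bigr)\le v(D)\le v(C).
\]
This also holds for $g'=g$. For $g'\in C$ we have $v(C\setminus g')\le v(D)\le v(D\cup g)$. Hence $(C,D\cup g)$ is again an $\efx$ cut.
\end{proof}

\section{Conclusion}

On a triangle-free multi-graph, a complete $\efx$ allocation can be found with one cut per pair, one pick per agent, and at most one flip per agent. Outside the cuts, this takes $O(n^2)$ value queries for arbitrary monotone valuations. Triangle-freeness is used only in Lemma~\ref{lem:efx}, and only to ensure that no envy pair lies in a triangle. To our knowledge, it remains open whether every multi-graph instance with monotone valuations has a complete $\efx$ allocation.

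\end{document}
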